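\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rb}{\textnormal{rainbow-}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Short proofs of the Ruzsa--Szemer\'edi and rainbow Tur\'an\\ lower bounds for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Janzer proved that, for fixed $r<s$, an $n$-vertex graph can have $n^re^{-O(\sqrt{\log n})}$ copies of $K_s$ even though no two of its copies of $K_s$ share $r$ vertices. We give a half-page proof, using only the pigeonhole principle and Lagrange interpolation. The same argument gives their lower bounds for generalized rainbow Tur\'an numbers. Applied over the quaternions, it also shows that $\ex(n,K_6,\rb K_4)=n^{3-o(1)}$, a case that they left open.
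\end{abstract}

\section{Introduction}

One form of the Ruzsa--Szemer\'edi problem asks how many triangles an $n$-vertex graph can have if its triangles are pairwise edge-disjoint. Ruzsa and Szemer\'edi \cite{RS} showed that the answer is $o(n^2)$. They also showed that it is at least $n^2e^{-O(\sqrt{\log n})}$, by building a graph out of Behrend's large sets with no three-term arithmetic progression \cite{Behrend}. Gowers and Janzer \cite{GJ} raised the corresponding problem for larger cliques.

\begin{question}[Gowers and Janzer \cite{GJ}]
Fix integers $1\leq r<s$. If no copy of $K_r$ in an $n$-vertex graph extends to two different copies of $K_s$, how many copies of $K_s$ can the graph have?
\end{question}

There are clearly at most $\binom nr$. Their first main theorem says that the exponent $r$ is correct, and the purpose of this note is to give a simple proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{GJ}}]\label{thm_main}
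Fix integers $1\leq r<s$. For every $n\geq s$, some $n$-vertex graph has at least $n^re^{-O(\sqrt{\log n})}$ copies of $K_s$ and has no $K_r$ lying in more than one $K_s$.
\end{theorem}

Theorem \ref{thm_main} has recently been applied to quantum query complexity \cite{GZ} and to Berge hypergraphs \cite{YG}. The only earlier proof that we know of is the original one. It joins random points of a high-dimensional sphere when their inner product is close to a prescribed value, deletes points that are too near one another, and then estimates the probability that $s$ random points form a clique. This needs bounds for the measures of spherical caps and bands, and two inductive perturbation arguments. Our proof uses integer vectors and exact equalities, and needs none of these steps.

The closest earlier work is as follows. The idea of making cliques rigid by prescribing inner products is that of Gowers and Janzer. Applying the pigeonhole principle to a quadratic function on an integer grid is Behrend's idea. In an algorithmic setting, Abboud, Lewi and Williams \cite{ALW} reduced $k$-SUM to $k$-Clique by expanding the squared length of a sum of integer vectors and trying all values of the pairwise terms, and we use essentially the same device to turn linear equations into conditions on pairs. Finally, evaluating polynomials to get tuples in which any $r$ entries determine the others is the construction of Reed and Solomon \cite{ReedSolomon}. Our contribution is to observe that these ingredients give Theorem \ref{thm_main} almost at once.

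\medskip

The second main theorem of \cite{GJ} concerns edge-colourings. A colouring is \emph{proper} if edges with a common vertex get different colours, and a subgraph is \emph{rainbow} if it repeats no colour. Following Gerbner, M\'esz\'aros, Methuku and Palmer \cite{GMMP}, write $\ex(n,H,\rb K_r)$ for the greatest number of copies of $H$ in a properly edge-coloured $n$-vertex graph without a rainbow $K_r$. The next result answered a question of theirs, and it can be read off from our construction.

\begin{theorem}[{\cite[Theorem 1.4]{GJ}}]\label{thm_rainbow}
If $r\geq4$ is fixed, then $\ex(n,K_r,\rb K_r)=n^{r-1-o(1)}$.
\end{theorem}

Gowers and Janzer obtained this from a general criterion \cite[Theorem 1.5]{GJ}. Their criterion follows from the case $F=\RR$ of the theorem below, on passing to the span of the vectors $p_v$. Throughout, elements of $F^m$ are row vectors and scalars act on the left.

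\begin{theorem}\label{thm_general}
Let $F$ be either $\RR$ or a division ring of finite dimension over $\QQ$. Fix $r\geq 4$ and a properly edge-coloured graph $H$ without a rainbow $K_r$. Suppose that we are given vectors $p_v$ $(v\in V(H))$ that span $F^m$, and a vector $z_\kappa\in F^m$ for each colour $\kappa$, such that every edge $vw$ of colour $\kappa$ satisfies
\begin{equation}\label{eq_hyp}
\lambda_{\kappa,v}p_v+\lambda_{\kappa,w}p_w=z_\kappa
\end{equation}
for some non-zero $\lambda_{\kappa,v},\lambda_{\kappa,w}\in F$. Then $\ex(n,H,\rb K_r)\geq n^me^{-O(\sqrt{\log n})}$.
\end{theorem}

They also asked for the order of magnitude of $\ex(n,K_6,\rb K_4)$. They placed it between $n^{12/5-o(1)}$ and $o(n^3)$, and noted that no real configuration gives the exponent $3$. It turns out that a quaternionic one does.

\begin{theorem}\label{thm_K6}
We have $\ex(n,K_6,\rb K_4)=n^{3-o(1)}$.
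\end{theorem}

We write $[k]=\{1,\dots,k\}$. Implied constants may depend on the fixed data of the theorem being proved, but never on $n$ or on the dimension $d$ used below.

\section{The plan of the construction, and a lemma on Gram matrices}

Suppose that we have $s$ vertex classes, and that for each of many polynomials $P$ of degree less than $r$ we place a clique on the values $P(1),\dots,P(s)$, one in each class. No two of these cliques share $r$ vertices. The danger is that edges coming from different polynomials may combine to form new cliques. Such cliques will do no harm if their vertices satisfy the same linear relations as the values of a polynomial, since then any $r$ vertices still determine the rest.

We therefore need to enforce linear relations by conditions that involve at most two vertices each. If the vertices are vectors, then inner products do this. Recall that the \emph{Gram matrix} of a list of vectors $x_1,\dots,x_k\in\RR^d$ is the matrix with entries $\langle x_i,x_j\rangle$.

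\begin{lemma}\label{lem_gram}
Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ have the same Gram matrix, and let $\lambda_1,\dots,\lambda_k\in\RR$. If $\sum_i\lambda_iy_i=0$, then $\sum_i\lambda_ix_i=0$.
\end{lemma}

\begin{proof}
We have $\Vert\sum_i\lambda_ix_i\Vert^2=\sum_{i,j}\lambda_i\lambda_j\langle x_i,x_j\rangle=\sum_{i,j}\lambda_i\lambda_j\langle y_i,y_j\rangle=\Vert\sum_i\lambda_iy_i\Vert^2=0$.
\end{proof}

In \cite{GJ} the Gram matrix is chosen first, and most of the work goes into showing that many tuples approximately realize it. We reverse the order: we begin with many tuples of integer vectors, and choose the Gram matrix that occurs most often among them.

\section{The Ruzsa--Szemer\'edi problem for cliques}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $d$ be a positive integer and put $q=s^r2^d$. Consider the $2^{rd^2}$ vector-valued polynomials
\[P(t)=a_0+a_1t+\dots+a_{r-1}t^{r-1},\qquad a_0,\dots,a_{r-1}\in[2^d]^d.\]
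The vectors $P(1),\dots,P(s)$ lie in $[q]^d$, so there are at most $(dq^2)^{s^2}=2^{O(d)}$ possibilities for their Gram matrix. Hence there is a set $\mathcal P$ of at least $2^{rd^2-O(d)}$ polynomials that all give the same Gram matrix $(g_{ij})$.

Define an $s$-partite graph $G$ whose $i$th class $V_i$ is a copy of $\{x\in[q]^d:\langle x,x\rangle=g_{ii}\}$, by joining $x\in V_i$ to $y\in V_j$ (for $i\neq j$) when $\langle x,y\rangle=g_{ij}$. Each $P\in\mathcal P$ gives a $K_s$ with vertices $P(1),\dots,P(s)$. These copies are distinct, since $P$ is determined by $r$ of its values.

Now take any $K_r$ in $G$. Its vertices are $x_i\in V_i$ $(i\in B)$ for some set $B\subset[s]$ of size $r$. Let $j\in[s]\setminus B$ and fix $P\in\mathcal P$. By Lagrange interpolation,
\[P(j)=\sum_{i\in B}\lambda_iP(i),\qquad\text{where }\ \lambda_i=\prod_{l\in B\setminus\{i\}}\frac{j-l}{i-l}.\]
If $x_j\in V_j$ is joined to every vertex of our $K_r$, then the lists $(x_i)_{i\in B\cup\{j\}}$ and $(P(i))_{i\in B\cup\{j\}}$ have the same Gram matrix, so $x_j=\sum_{i\in B}\lambda_ix_i$ by Lemma \ref{lem_gram}. Thus the $K_r$ has at most one common neighbour in each remaining class, and so lies in at most one $K_s$.

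Finally, $G$ has at most $n_d=sq^d=2^{d^2+O(d)}$ vertices. Given $n\geq n_1$, take the largest $d$ with $n_d\leq n$, and add isolated vertices to bring the total to $n$. Then $d\leq\sqrt{\log_2n}$ and $n<n_{d+1}=2^{d^2+O(d)}$, so the number of copies of $K_s$ is at least
\[2^{rd^2-O(d)}\geq n^r2^{-O(d)}\geq n^re^{-O(\sqrt{\log n})}.\]
For the finitely many $n$ with $s\leq n<n_1$, a single $K_s$ with isolated vertices suffices.
\end{proof}

\section{Rainbow Tur\'an numbers for cliques}

To get a colouring, we split a linear relation among four vertices into two halves and use each half as the colour of an edge. This is the exact form of a rule that Gowers and Janzer apply approximately.

\begin{proof}[Proof of Theorem \ref{thm_rainbow}]
Let $n$ be large. The construction of Section \ref{sec_main}, with four classes and polynomials of degree at most $2$, gives a graph $G$ with at most $n/2$ vertices and $n^{3-o(1)}$ copies of $K_4$. All such polynomials satisfy $P(1)+3P(3)=P(4)+3P(2)$. By Lemma \ref{lem_gram}, the vertices $x_i\in V_i$ of any $K_4$ in $G$ therefore satisfy
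\begin{equation}\label{eq_four}
x_1+3x_3=x_4+3x_2.
\end{equation}
Add $r-4$ new classes of size $\lfloor n/(2r)\rfloor$, joining each new vertex to every vertex outside its own class. The resulting $r$-partite graph has at most $n$ vertices and $n^{r-1-o(1)}$ copies of $K_r$. Give an edge $xy$ the colour $x+3y$ if $(x,y)$ belongs to $V_1\times V_3$ or to $V_4\times V_2$, and give every other edge a colour of its own. This colouring is proper, as any two of $x$, $y$ and $x+3y$ determine the third. Every $K_r$ contains a $K_4$ of $G$, so by \eqref{eq_four} it is not rainbow.

The upper bound is the usual double count. A properly coloured $n$-vertex graph has $O(n^3)$ pairs of edges of equal colour. Each pair spans four vertices, and so lies in $O(n^{r-4})$ copies of $K_r$. If no $K_r$ is rainbow, then there are $O(n^{r-1})$ copies in all.
\end{proof}

For the general criterion we replace polynomials by linear maps, and apply the pigeonhole principle after expanding everything in a basis of $F$ over $\QQ$.

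\begin{proof}[Proof of Theorem \ref{thm_general}]
We first reduce the case $F=\RR$ to the finite-dimensional one. After a change of basis, the standard basis vectors are among the $p_v$. Regard the coordinates of the other $p_v$, the coordinates of the $z_\kappa$ and the scalars $\lambda_{\kappa,v}$ as unknowns. With one more unknown $\mu$, the equations \eqref{eq_hyp} and $\mu\prod\lambda_{\kappa,v}=1$ form a polynomial system over $\QQ$. It has a real solution, so it generates a proper ideal. The quotient by a maximal ideal containing this one is a field in which the system has a solution. By the weak Nullstellensatz \cite[Proposition 7.9]{AM}, a field that is finitely generated as a $\QQ$-algebra has finite dimension over $\QQ$.

So we may assume that $F$ has a basis $\omega_1,\dots,\omega_D$ over $\QQ$. Each $x\in F^d$ can be written uniquely as $\sum_t\omega_tx^{(t)}$ with $x^{(t)}\in\QQ^d$, and we call the $x^{(t)}$ the \emph{components} of $x$. For $\lambda\in F$, the components of $\lambda x$ are rational linear combinations of those of $x$, with coefficients that depend only on $\lambda$. In particular, a relation $\sum_i\lambda_ix_i=0$ over $F$ is equivalent to $D$ rational linear relations among the components of the $x_i$, with coefficients that depend only on the $\lambda_i$.

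Consider the $2^{Dmd^2}$ matrices $A\in F^{m\times d}$ whose rows have all their components in $[2^d]^d$. The components of $p_vA$ are fixed rational combinations of the components of the rows of $A$. Multiplying all the $p_v$ and $z_\kappa$ by a suitable positive integer, we may assume that they are integer combinations. They then lie in $\{-q,\dots,q\}^d$, where $q=C2^d$ for an integer constant $C$. The list of all components of all the vectors $p_vA$ therefore has $2^{O(d)}$ possible Gram matrices. Choose a set $\mathcal A$ of at least $2^{Dmd^2-O(d)}$ matrices that give the same one.

For $A\in\mathcal A$, let $H_A$ be the copy of $H$ in which $v$ is represented by $(v,p_vA)$. These copies are distinct because the $p_v$ span $F^m$. Let $G$ be their union. If $vw$ has colour $\kappa$ in $H$, give an edge of $G$ between $(v,x)$ and $(w,y)$ the colour
\[(\kappa,\ \lambda_{\kappa,v}x+\lambda_{\kappa,w}y).\]
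This colouring is proper: given $(v,x)$ and the colour, we can recover $w$ because $H$ is properly coloured, and then $y$ because $\lambda_{\kappa,w}\neq0$.

Any $K_r$ in $G$ has vertices $(v,x_v)$, $v\in S$, where $S$ spans a $K_r$ in $H$. Two edges $vw$ and $v'w'$ inside $S$ have the same colour $\kappa$. Fix $A\in\mathcal A$. By \eqref{eq_hyp},
\[\lambda_{\kappa,v}p_vA+\lambda_{\kappa,w}p_wA=\lambda_{\kappa,v'}p_{v'}A+\lambda_{\kappa,w'}p_{w'}A.\]
Any two vertices of our $K_r$ lie together in some $H_{A'}$ with $A'\in\mathcal A$. Hence the components of the vectors $x_u$ $(u\in S)$ have the same Gram matrix as those of the vectors $p_uA$ $(u\in S)$. Applying Lemma \ref{lem_gram} to each of the $D$ rational relations, we get
\[\lambda_{\kappa,v}x_v+\lambda_{\kappa,w}x_w=\lambda_{\kappa,v'}x_{v'}+\lambda_{\kappa,w'}x_{w'},\]
so the $K_r$ is not rainbow.

The graph $G$ has at most $|V(H)|(2q+1)^{Dd}=2^{Dd^2+O(d)}$ vertices and at least $2^{Dmd^2-O(d)}$ copies of $H$. Choosing $d$ as in Section \ref{sec_main} completes the proof.
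\end{proof}

\section{An application of Theorem \ref{thm_general}}

\begin{proof}[Proof of Theorem \ref{thm_K6}]
For the upper bound we use an observation from \cite{GJ}. In a proper colouring without a rainbow $K_4$, each common neighbour of a triangle is joined to one of its vertices in the colour of the opposite side. So a triangle has at most three common neighbours and lies in at most one $K_6$, which gives $O(n^3)$ copies of $K_6$.

For the lower bound, colour $K_6$ using the five perfect matchings
\[\{12,34,56\},\quad\{13,25,46\},\quad\{14,26,35\},\quad\{15,24,36\},\quad\{16,23,45\}\]
as colour classes. Any four vertices are the complement of an edge, and they span the other two edges of its colour. Thus no $K_4$ is rainbow.

Let $F=\QQ+\QQ\qi+\QQ\qj+\QQ\qk$ be the division ring of rational quaternions, and put
\[\alpha=\frac{1+\qi+\qj+\qk}2,\quad \beta=\frac{1+\qi+\qj-\qk}2,\quad \gamma=\frac{1-\qi+\qj+\qk}2,\quad \delta=\frac{1-\qi+\qj-\qk}2.\]
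Direct calculation gives
\begin{equation}\label{eq_quat}
\delta\alpha=\beta,\qquad\beta\gamma=\alpha,\qquad\gamma\beta=\delta,\qquad\alpha\delta=\gamma,\qquad\alpha-\gamma=\beta-\delta=\qi.
\end{equation}
Let $p_1,p_2,p_3$ be the standard basis of $F^3$, and let
\[p_4=(1,1,1),\qquad p_5=(\alpha,\beta,1),\qquad p_6=(\gamma,\delta,1).\]
The following lines verify \eqref{eq_hyp} for the five colours in the order listed, with $z_\kappa$ on the left. In each line the first two expressions for $z_\kappa$ are immediate, and the third follows from \eqref{eq_quat}.
\begin{alignat*}{3}
(1,1,0)&=p_1+p_2&&=-p_3+p_4&&=\qi^{-1}(p_5-p_6),\\
(\alpha,0,1)&=\alpha p_1+p_3&&=-\beta p_2+p_5&&=(1-\delta)^{-1}(-\delta p_4+p_6),\\
(\gamma,1,1)&=(\gamma-1)p_1+p_4&&=(1-\delta)p_2+p_6&&=\beta^{-1}\big((\beta-1)p_3+p_5\big),\\
(1,\beta,1)&=(1-\alpha)p_1+p_5&&=(\beta-1)p_2+p_4&&=\gamma^{-1}\big((\gamma-1)p_3+p_6\big),\\
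(0,\delta,1)&=-\gamma p_1+p_6&&=\delta p_2+p_3&&=(1-\alpha)^{-1}(-\alpha p_4+p_5).
\end{alignat*}
All the coefficients are non-zero, so Theorem \ref{thm_general} gives $\ex(n,K_6,\rb K_4)\geq n^3e^{-O(\sqrt{\log n})}$.
\end{proof}

\end{document}
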